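\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\oP}{\overline{P}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\play}[1]{\langle #1\rangle}

\title{Price Setting on an Arbitrary Acyclic Network}
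\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm in a supply chain often sees a price without seeing what that price responded to. Hinnosaar (2019) characterized equilibrium prices on transitive networks, where this never happens. I remove transitivity. If demand has a saturation point or firms can refuse to supply, every acyclic network has an equilibrium with explicit prices. Under a tie-breaking convention and with refusal allowed, the outcome is unique if and only if the network is transitive. I also study passive conjectures. With constant pass-through, markups are proportional to a new measure of influentiality, which is Bonacich centrality on transitive networks and degree centrality on trees. Passive equilibrium exists and is unique on all acyclic networks for isoelastic demand above a sharp threshold and for logit demand with high costs. In general, uniqueness fails with three firms and existence fails with five.
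\end{abstract}

\section{Introduction}

Information about prices rarely travels the full length of a supply chain. A distributor may know a retailer's margin and a producer may know the distributor's margin, while the producer does not know the retailer's. If the distributor's margin is unexpectedly high, the producer has to decide why. The distributor may have deviated, in which case the producer should lower its price. Or the distributor may have responded to a cut by the retailer, in which case the producer should raise it.

\citet{H19} studies monopolists who sell complementary inputs and observe each other's prices along the edges of a network $\bA$. His Theorem 1 states that the equilibrium is unique and that the final price solves
\begin{equation}\label{E:source}
 P-C=\sum_{k=1}^n \one'\bA^{k-1}\one\, g_k(P),
\end{equation}
where $C$ is total marginal cost and the weights $g_k$ are derived from demand. The theorem assumes higher-order monotonicity of demand and an acyclic, \emph{transitive} network. As he points out, transitivity is there to rule out the inference problem above. It is a strong restriction, since it excludes even the chain $1\to2\to3$.

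This paper asks what happens without it. The main result, Theorem~\ref{T:main}, covers all acyclic networks under a weaker condition on demand. Call an edge $i\to j$ \emph{verified} if $j$ sees everything that $i$ sees. There is always an equilibrium in which \eqref{E:source} holds with $\bA$ replaced by the network of verified edges. The outcome is unique exactly when $\bA$ is transitive. On every other network, all sufficiently high prices at which the good still sells are equilibrium prices. I also identify the firms whose markup formula holds in every equilibrium. The construction uses off-path conjectures that an unobserved firm has shut down trade, by refusing to supply or by charging a prohibitive price.

One may instead insist on \emph{passive} conjectures, under which a firm always assumes that the firms it does not observe follow their strategies. These are the conjectures that Hinnosaar uses. With them, his theorem is false without transitivity: the three-firm chain can have three equilibria under his assumptions on demand (Proposition~\ref{P:chain}). Nevertheless, much can be said about all acyclic networks, without refusals or indifference. Theorem~\ref{T:passive} solves the game for demand with constant pass-through by means of a matrix completion problem. With linear demand, every network of at most four firms has a unique passive equilibrium, and a network of five firms has none. With isoelastic demand, all networks of $n$ firms have a unique passive equilibrium if and only if the elasticity exceeds $n$. Theorem~\ref{T:flat} gives existence and uniqueness on all networks for a class of non-linear demands that includes logit demand with high costs.

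Section~\ref{S:lit} reviews the literature and Section~\ref{S:model} presents the model. Section~\ref{S:char} gives two examples and the main theorem. Section~\ref{S:infl} studies influentiality under passive conjectures, Section~\ref{S:comp} treats common demand functions, and Section~\ref{S:disc} discusses the limits of the results. The proofs are collected in Appendix~\ref{A:proofs}.

\section{Related Literature}\label{S:lit}

\paragraph{Network games.}
The closest work is \citet{H19}, from which I take the model and the weights $g_k$. The link between equilibrium actions and Bonacich centrality goes back to \citet{BCZ}. \citet{Laine} and \citet{Khan} compute solutions of games that combine simultaneous and hierarchical moves, and \citet{FF} study rationalizability when players observe their neighbors' strategies. My focus is on what an observed price reveals about an unobserved one.

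\paragraph{Industrial organization.}
The underlying distortion is the double marginalization of \citet{Spengler}. Dependence on off-path beliefs is familiar from vertical contracting, where \citet{MS} discuss passive beliefs and their alternatives. \citet{RV} show that passive-belief equilibria may fail to exist because of multilateral deviations. In my example of non-existence, each firm sets a single price. \citet{CM} prove existence results under passive beliefs for two-stage games in which each leader has its own follower. The demand functions with constant pass-through are those of \citet{BP}.

\paragraph{Sequential games and matrix completion.}
I use the inverted best responses of \citet{H18}, in which a firm chooses the final price that it wants to induce. My consistency requirement adapts that of \citet{KW} to a continuum of prices. Prescribing some entries of a matrix and the complementary entries of its inverse is an idea from covariance selection \citep{Dempster}. See \citet{BR} for completion problems on acyclic graphs.

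\section{Model}\label{S:model}

\subsection{Setup}

There are $n$ monopolists. Firm $i$ has marginal cost $c_i$ and chooses a price $p_i\ge c_i$, or equivalently a markup $x_i=p_i-c_i$. Let $C$ be the total marginal cost, including payments to price-taking suppliers. The final price is $P(x)=C+\sum_i x_i$ and firm $i$ earns $x_iD(P(x))$. Unless stated otherwise, markups lie in $[0,\infty]$. The value $\infty$ is a refusal to supply, after which all profits are zero.

The network of influences has adjacency matrix $\bA$. An edge $i\to j$ means that $j$ observes $x_i$ before choosing. Let $\cO_j$ be the set of firms that $j$ observes and $\cI_j$ the set of its \emph{followers}, the firms that observe $j$. Let $\cA_j$ be the set of its \emph{ancestors}, the firms from which a path leads to $j$. A strategy $s_j$ maps each observation $x_{\cO_j}$ to a markup. Strategies are pure, and I impose no continuity on them.

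Given the strategies, $\play{x_S}$ denotes the profile in which the firms in $S$ charge $x_S$ and all others follow their strategies. Similarly, $\play{x_S,t}$ is the profile in which, in addition, the firm under discussion charges $t$. Directly from the definition,
\begin{equation}\label{E:replay}
 y=\play{x_S}\text{ and }S\subseteq S' \quad\Longrightarrow\quad \play{y_{S'}}=y .
\end{equation}

\subsection{Verified Influences}

Firm $j$ \emph{verifies} the firms in
\[
 \cV_j=\{i\in\cO_j:\cO_i\subseteq\cO_j\}.
\]
For these firms, $j$ can check directly whether they have followed their strategies. Let $\bV$ be the adjacency matrix of the edges $i\to j$ with $i\in\cV_j$. This network is transitive, because $i\in\cV_j$ and $j\in\cV_k$ give $\{i\}\cup\cO_i\subseteq\cO_j\subseteq\cO_k$. Moreover, $\bV=\bA$ if and only if $\bA$ is transitive.

A firm is \emph{signaling} if some follower does not verify it. A firm is \emph{anchored} if neither it nor any of its descendants is signaling. For example, take the edges $1\to4$, $1\to5$, $1\to6$, $2\to3$ and $3\to4$. Up to labels, this is the network with which \citet{H19} illustrates the failure of transitivity. Only the edge $3\to4$ is unverified. Firm 3 is signaling, and firms 1, 4, 5 and 6 are anchored.

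\subsection{Equilibrium}

An observation $x_{\cO_k}$ is \emph{explained} if $\play{x_{\cV_k}}$ agrees with it on $\cO_k$. That is, the deviations that $k$ can verify account for everything it sees. An \emph{equilibrium} is a strategy profile with the following properties.
\begin{enumerate}[(E1)]
\item At each observation, firm $k$ has a conjecture $y_{\cA_k}$ that agrees with the observation, and its markup maximizes its profit at $\play{y_{\cA_k},t}$ over $t$.
\item At an explained observation the conjecture is given by $\play{x_{\cV_k}}$, so that a markup $t$ is expected to lead to $\play{x_{\cV_k},t}$.
\item At an explained observation the firm does not refuse to supply. If no markup gives it a positive profit, it chooses one that minimizes the final price it expects.
\end{enumerate}
By (E2), conjectures are correct on the equilibrium path. On a transitive network all observations are explained, and (E1)--(E2) is the solution concept of \citet{H19}. A convention such as (E3) is needed for uniqueness even there: if $D(P)=\max\{0,1-P\}$, two unlinked firms that each charge $1$ are both best-responding.

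The equilibria in the main theorem meet a further requirement. An equilibrium is \emph{consistent} if there are non-negative integers $\kappa_i(x_i,x_{\cO_i})$, equal to zero exactly when $x_i=s_i(x_{\cO_i})$, with the following property. At each observation, the firm's markup is optimal under the conjecture given by \emph{every} profile that minimizes $\sum_i\kappa_i$ among the profiles agreeing with that observation. If firms make independent mistakes with probabilities of order $\epsilon^{\kappa_i}$, these profiles are the most likely explanations as $\epsilon\to0$. So all firms share one theory of mistakes. My uniqueness claims do not use consistency.

Finally, a \emph{passive equilibrium} is a strategy profile of the game \emph{without} refusal in which $s_k(x_{\cO_k})$ maximizes firm $k$'s profit at $\play{x_{\cO_k},t}$, for every $k$ and every observation. It satisfies (E1) and, by \eqref{E:replay}, also (E2).

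\subsection{Regularity Assumptions}

\begin{assumption}\label{As:net}
The network is acyclic. Firms are numbered so that $i\to j$ implies $i<j$.
\end{assumption}

\begin{assumption}\label{As:dem}
There is $\oP\in(0,\infty]$ with $0\le C<\oP$ such that $D$ is continuous on $[0,\infty)$, continuously differentiable with $D>0>D'$ on $(0,\oP)$, and zero on $[\oP,\infty)$.
\end{assumption}

Define $g_1=g=-D/D'$ and $g_{k+1}=-g_k'\,g$. Let $d$ be the number of firms on a longest path in $\bV$.

\begin{assumption}\label{As:mon}
The functions $g_1,\dots,g_d$ exist and are continuous and non-increasing on $(0,\oP)$.
\end{assumption}

I set $g_k=0$ on $[\oP,\infty)$. Terms with $k>d$ below have zero coefficients and are omitted.

A function $g\geq 0$ is $r$-times monotone if $(-1)^kg^{(k)}\ge0$ for $k\le r$, and completely monotone if this holds for all $k$. \citet{H19} assumes that $g$ is strictly decreasing and $r$-times monotone, where $r\ge d$ is the number of firms on a longest path in $\bA$. By the Leibniz rule, $g_k$ is then $(r+1-k)$-times monotone, so Assumption~\ref{As:mon} holds. In particular, it holds for linear, power and logit demand. It is strictly weaker than his condition. The inverse demand $P=2-q-q^2$ gives $g_k=q+2^kq^2$, which decreases in $P$ for every $k$, whereas $g''=2/(1+2q)^3$ increases in $P$.

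\section{Characterization}\label{S:char}

I begin with two examples on the chain $1\to2\to3$. The first shows that conjectures matter. The second shows that fixing the conjectures does not restore uniqueness.

\subsection{Example: Two Readings of a Price}

Let $D(P)=\max\{0,1-P\}$ and $C=0$. Suppose that firm 3 is passive and always conjectures $x_1=\frac13$. It charges $\frac13-\frac12x_2$, and firm 2 then charges $\frac23-x_1$, both truncated at zero. Firm 1 maximizes $x_1(\frac13-\frac12x_1)$, which confirms the conjecture. The markups are $(\frac13,\frac13,\frac16)$. Counting paths in $\bA$ as in \eqref{E:source} would give $(\frac37,\frac27,\frac17)$ instead.

Now suppose that firm 3 reads a high $x_2$ as a sign of a low $x_1$, and conjectures $x_1=\max\{0,\frac35-x_2\}$. It charges $\frac15$ whenever $x_2\le\frac35$. Firm 2 gains nothing by going above $\frac35$, so it charges $\max\{0,\frac25-\frac12x_1\}$, and firm 1 charges $\frac25$. The markups are $(\frac25,\frac15,\frac15)$. This is what path counting gives when the unverified edge $2\to3$ is deleted.

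\subsection{Example: Non-linear Demand}

\begin{proposition}[Multiple passive equilibria]\label{P:chain}
Consider the chain $1\to2\to3$ with $C>0$ and $\oP=\infty$. Suppose that $g$ is twice continuously differentiable, non-increasing and convex, and that $\rho=g''/(1-g')$ is non-increasing. Then passive equilibria correspond one-to-one to the final prices $P$ that solve
\begin{equation}\label{E:chain}
 P-C=3g(P)+g_2(P)+\frac{g_2(P)}{1+g(P)\rho(P)}.
\end{equation}
For some $C$ and some strictly decreasing, completely monotone $g$, there are at least three.
\end{proposition}

The source of multiplicity is the last term of \eqref{E:chain}. It has $g''$ in the denominator, so it can increase with $P$. Demand is positive at all prices in this example, and all best responses are unique.

\subsection{Characterization}

Define
\begin{equation}\label{E:fi}
 f_i(P)=\sum_{k=1}^n \ve_i'\bV^{k-1}\one\,g_k(P),
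\end{equation}
where $\ve_i'\bV^{k-1}\one$ counts the verified paths with $k-1$ edges that start from $i$.

\begin{theorem}\label{T:main}
Let Assumptions \ref{As:net}--\ref{As:mon} hold.
\begin{enumerate}[(a)]
\item There is a consistent equilibrium whose final price $P^*<\oP$ is the unique solution to
\begin{equation}\label{E:main}
 P^*-C=\sum_{k=1}^n\one'\bV^{k-1}\one\,g_k(P^*),
\end{equation}
and whose individual prices are $p_i^*=c_i+f_i(P^*)$.
\item Let $Z$ be any set of signaling firms, and let $z_j\ge0$, $j\in Z$, satisfy $C+\sum_{j}z_j<\oP$. There is a consistent equilibrium in which each $j\in Z$ has markup $z_j$. The other prices are given by the formulas in (a), with the firms in $Z$ deleted from $\bV$ and with $C$ replaced by $C+\sum_j z_j$.
\item If firm $i$ is anchored, then $p_i=c_i+f_i(P)$ in every equilibrium, where $P$ is the final price of that equilibrium. If $g'<0$ on $(0,\oP)$, no other firm has this property.
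\item The equilibrium outcome is unique if and only if $\bA$ is transitive. Otherwise there is $\underline P<P^*$ such that every $P\in[\underline P,\oP)$ is the final price of a consistent equilibrium.
\end{enumerate}
\end{theorem}

On a transitive network, $\bV=\bA$, nobody refuses to supply, and the theorem gives Hinnosaar's characterization. In the six-firm example above, \eqref{E:main} reads $P^*-C=6g_1(P^*)+4g_2(P^*)$. Firm 3 can have any markup below $\oP-C$, while firm 1 has markup $g_1(P)+3g_2(P)$ in every equilibrium.

In the construction, a firm with an unexplained observation concludes that an unobserved firm has refused to supply. It is then indifferent among its prices. In (a) it ignores the surprise, and in (b) it may refuse as well. When $\oP<\infty$, as with linear and power demand, the finite markup $\oP$ can take the place of refusal. Part (a) then holds as stated in the game with finite prices, and part (b) holds apart from the tie-breaking clause of (E3). Proposition~\ref{P:strict} below shows that, with linear demand and unrestricted prices, neither existence nor multiplicity depends on indifference.

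\section{Influentiality}\label{S:infl}

\subsection{A Measure of Influentiality}

I now turn to passive equilibria when $g(P)=\gamma-\beta P$, with $\beta>-1$ and $\gamma-\beta C>0$. A single monopolist facing such demand passes costs through at the constant rate $1/(1+\beta)$. Firm $i$ chooses its markup from a set $X_i$. In place of Assumptions \ref{As:dem} and \ref{As:mon}, I assume one of two settings, in each of which demand has no kink.
\begin{itemize}
\item[(L)] The linear-quadratic model: $D(P)=\gamma-P$ for all real $P$, so that $\beta=1$, and $X_i=\R$.
\item[(I)] Each $X_i\subseteq(0,\infty)$ is an open interval, possibly unbounded. At all attainable final prices, $D>0>D'$ and $g(P)=\gamma-\beta P$.
\end{itemize}

Let $\bM=(m_{ij})$ and $\bT=(\tau_{ij})=\bM^{-1}$ be upper triangular with unit diagonal and such that, for $i<j$,
\begin{equation}\label{E:completion}
 \tau_{ij}=-\beta\ \text{ if } i\to j,\qquad m_{ij}=0\ \text{ otherwise}.
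\end{equation}
There is exactly one such pair. Indeed, $\bM\bT=\bI$ says that
\begin{equation}\label{E:rec}
 m_{ij}+\tau_{ij}=-\sum_{i<l<j}m_{il}\tau_{lj},
\end{equation}
so prescribing one of the two entries for each pair $i<j$ determines the other, by induction on $j-i$. The \emph{influentiality} of firm $i$ is
\[
 w_i=\ve_i'\bM\one,\qquad\text{and I write }\ \overline w=\textstyle\sum_i w_i .
\]

For a set $J$ of firms, let $\chi(J)=1+\beta\one'(\bT_{JJ})^{-1}\one$, with $\chi(\varnothing)=1$. The network is \emph{non-degenerate} if $\chi(\bigcap_{i\in S}\cI_i)\ne0$ for every set $S$ of two or more firms. Each $\chi(J)$ is a polynomial in $\beta$ with constant term 1. Hence every network is non-degenerate for all but finitely many $\beta$.

\begin{theorem}\label{T:passive}
Consider any acyclic network in setting (L) or (I). Suppose that all $w_i>0$, that $1+\beta\overline w>0$, and that the strategies
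\begin{equation}\label{E:affine}
 s_j(x_{\cO_j})=x_j^*-\sum_{i\in\cO_j}m_{ij}\frac{w_j}{w_i}(x_i-x_i^*),
 \qquad x_j^*=w_j\,\frac{\gamma-\beta C}{1+\beta\overline w},
\end{equation}
take values in $X_j$. Then they form a passive equilibrium with markups $x^*$. If the network is non-degenerate, these three conditions are also necessary for a passive equilibrium to exist, and there is no other passive equilibrium.
\end{theorem}

Uniqueness holds among all pure strategies, including discontinuous ones. In setting (L), the three conditions reduce to $w_i>0$ for all $i$. The number $1/w_i$ is the rate at which a change in firm $i$'s price reaches consumers.

\subsection{Connections with Network Centrality Measures}

If $\bA$ is transitive, the off-diagonal entries of $(\bI-\beta\bA)^{-1}$ vanish outside the edges. So $\bT=\bI-\beta\bA$, and $w_i=\sum_{k\ge0}\beta^k\ve_i'\bA^k\one$ is Bonacich centrality, as in \citet{H19}.

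At the other extreme, suppose that no edge $i\to j$ is accompanied by a longer path from $i$ to $j$. This includes all trees. Then $(\bI+\beta\bA)^{-1}$ equals $-\beta$ on every edge. So $\bM=\bI+\beta\bA$ and
\[
 w_i=1+\beta|\cI_i| ,
\]
which is an affine function of degree centrality. Indirect influence is worth nothing on these networks.

Both classes are non-degenerate for $\beta>0$. In the first, $(\bT_{JJ})^{-1}$ is non-negative. In the second, $\bT_{JJ}=\bI$ whenever $J\subseteq\cI_i$ for some $i$.

\section{Computing the Equilibrium}\label{S:comp}

\subsection{Linear Demand}

\begin{corollary}[Five firms is the threshold]\label{C:five}
In setting (L), every acyclic network with at most four firms has exactly one passive equilibrium. The network with edges
\[
 1\to2,\quad 1\to5,\quad 2\to3,\quad 2\to4,\quad 3\to4,\quad 3\to5,\quad 4\to5
\]
has none.
\end{corollary}

On transitive networks, additional edges raise the final price \citep[Corollary 1]{H19}. This also fails in general. Let $\gamma=1$ and $C=0$, and take the edges $1\to2$, $2\to3$, $2\to4$, $3\to5$ and $4\to5$. The degree formula gives $w=(2,3,2,2,1)$ and a final price of $\frac{10}{11}$. Now add $1\to5$. Since $\tau_{25}=2$, equation \eqref{E:rec} gives $m_{15}=-1$. So $w_1$ falls to 1 and the price falls to $\frac{9}{10}$. Both equilibria are unique, since no two firms have more than one common follower.

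With other conjectures, existence is restored and no firm is ever indifferent.

\begin{proposition}[Unique best responses]\label{P:strict}
In setting (L), on every acyclic network, the prices in Theorem~\ref{T:main}(a) arise from strategies that satisfy (E1) and (E2) and are the unique best responses at every observation. If the network is not transitive, a continuum of outcomes arise in this way.
\end{proposition}

\subsection{Isoelastic Demand}

Let $D(P)=P^{-\varepsilon}$ with $\varepsilon>1$, $C>0$ and $X_i=(0,\infty)$. This is setting (I) with $\gamma=0$ and $\beta=-1/\varepsilon$. Since $g$ is increasing, this demand is outside the scope of \citet{H19} even on transitive networks.

\begin{corollary}[A sharp elasticity threshold]\label{C:ces}
If $\varepsilon>n$, every acyclic network of $n$ firms has exactly one passive equilibrium. Its prices are
\[
 P^*=\frac{\varepsilon C}{\varepsilon-\overline w},\qquad p_i^*=c_i+\frac{w_iC}{\varepsilon-\overline w}.
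\]
If $\varepsilon\le n$, the network without edges has none.
\end{corollary}

\subsection{Logit Demand}

The last result needs no functional form. It requires only that $g$ be flat enough above cost.

\begin{theorem}\label{T:flat}
For every $n$ there is $\delta_n>0$ with the following property. Let markups lie in $[0,\infty)$, and let Assumption~\ref{As:dem} hold with $\oP=\infty$ and $C>0$. Suppose that $g$ is $n$ times continuously differentiable on $[C,\infty)$ and that, for some constant $G$,
\[
 g(P)\le G\quad\text{and}\quad G^{r-1}|g^{(r)}(P)|\le\delta_n\qquad\text{for all }P\ge C\text{ and }r=1,\dots,n.
\]
Then every acyclic network of $n$ firms has exactly one passive equilibrium.
\end{theorem}

Logit demand $D(P)=e^{-\alpha P}/(1+e^{-\alpha P})$ has $g(P)=(1+e^{-\alpha P})/\alpha$. With $G=2/\alpha$, the condition holds once $e^{-\alpha C}\le2^{1-n}\delta_n$. More generally, suppose that $\oP=\infty$ and $g$ is $(n+1)$-times monotone. For $1\le r\le n$, the function $|g^{(r)}|$ is non-increasing and integrable at infinity, so it tends to zero. The theorem therefore applies for all sufficiently large $C$. Proposition~\ref{P:chain} shows that the restriction to large $C$ cannot be dropped for this class.

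\section{Discussion}\label{S:disc}

Path counting describes an equilibrium on every acyclic network, provided that only verified edges are counted. Transitivity is exactly what makes this outcome the only one. On other networks, a prediction about a merger or a disclosure rule also requires an assumption about how firms interpret unexpected prices. Even with passive conjectures, making one more price observable can lower the final price.

Three questions remain open. First, Theorem~\ref{T:main} gives a large family of outcomes, but I do not claim that it contains all of them. Second, its construction relies on conjectures under which trade has stopped, and a refinement may reject these. If demand never vanishes and refusal is impossible, I prove existence on all networks only in the cases of Corollary~\ref{C:ces} and Theorem~\ref{T:flat}. Third, Theorem~\ref{T:passive} does not classify the passive equilibria of degenerate networks, nor those of games in which a saturation point can be crossed. In particular, Corollary~\ref{C:five} concerns linear demand without truncation.

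\appendix

\section{Proofs}\label{A:proofs}

\subsection{Proof of Proposition \ref{P:chain}}

\begin{proof}
Fix the markup $a\ge0$ that firm 3 attributes to firm 1. Its unique best response to $x_2$ is $g(u)$, where the final price $u$ that it perceives solves
\[
 \xi(u):=u-g(u)-C-a=x_2 .
\]
Thus firm 2 effectively chooses $u\ge u_0$, where $\xi(u_0)=0$. The true final price is $P=u+x_1-a$. The derivative of firm 2's profit $\xi(u)D(u+x_1-a)$ has the sign of $g(P)-h(u)$, where $h=\xi/\xi'$. We have $h(u_0)=0$ and $h'=1+h\rho\ge1$. So firm 2 has a unique best response, characterized by $u=u(P):=h^{-1}(g(P))$.

The function $u(P)$ is non-increasing. Hence $x_1=a+P-u(P)$ is strictly increasing in $P$, and firm 1 effectively chooses $P$. The derivative of its profit has the sign of
\begin{equation}\label{E:sign}
 g(P)+\frac{-g'(P)}{1/g(P)+\rho(u(P))}-x_1 .
\end{equation}
The numerator is non-negative and non-increasing, and the denominator is positive and non-decreasing. So \eqref{E:sign} is strictly decreasing in $P$, and it is positive at $x_1=0$. Therefore $x_1=a$ is optimal if and only if \eqref{E:sign} vanishes at the price with $u(P)=P$. At that price,
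\[
 x_3=g,\qquad x_2=g\xi'=g+g_2,\qquad x_1=g+\frac{g_2}{1+g\rho},
\]
and adding gives \eqref{E:chain}. Conversely, let $P$ solve \eqref{E:chain} and let $a$ be this value of $x_1$. Then $\xi(P)=g(P)\xi'(P)$, so $u(P)=P$ and \eqref{E:sign} vanishes.

For the last claim, take $C=\frac23$ and
\[
 g(P)=e^{5-P}+L^{-3/2}e^{L(5-P)},\qquad D(P)=\exp\Big(-\int_0^P\frac{dv}{g(v)}\Big).
\]
The function $g$ is strictly decreasing and completely monotone, and $PD(P)\to0$. Also, $1-g'$ is a positive combination of exponentials and hence log-convex, so $\rho=-(\log(1-g'))'$ is non-increasing.

Let $L\to\infty$. At $P=5$ we have $(g,g',g'')\to(1,-1,\infty)$, and the right side of \eqref{E:chain} tends to $4$. At $P=5+L^{-1/2}$ we have $(g,g',g'')\to(1,-1,1)$, and it tends to $\frac{14}3$. At both points the left side tends to $\frac{13}3$. For large $L$, the left side minus the right side is therefore negative at $C$, positive at $5$, negative at $5+L^{-1/2}$, and positive for large $P$.
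\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $\cF$ be the set of continuous non-increasing functions on $(0,\infty)$ that are positive below $\oP$ and zero from $\oP$ on. For $F\in\cF$ and $R\in[0,\infty)$, the equation $P-F(P)=R$ has a unique solution $P>0$. The solution is strictly increasing in $R$, and it is below $\oP$ exactly when $R<\oP$.

\begin{lemma}\label{L:f}
Each $f_i$ belongs to $\cF$, and $f_i=g\,(1-\sum_{m:\,i\in\cV_m}f_m')$ on $(0,\oP)$. The same holds when any set of firms is deleted from $\bV$.
\end{lemma}

\begin{proof}
The identity follows by splitting paths at their first edge and using $g_{k+1}=-g_k'g$. The functions $f_m$ in the sum involve only $g_1,\dots,g_{d-1}$, so they are differentiable. By Assumption~\ref{As:mon}, $g_1,\dots,g_d$ are non-negative, and $f_i\ge g>0$ below $\oP$.

It remains to show that $g_k\to0$ at a finite $\oP$. The integral of $1/g=-(\log D)'$ diverges at $\oP$. The integral of $g_k/g$ converges there, because this ratio is $1$ for $k=1$ and $-g_{k-1}'$ for $k>1$. Since $g_k$ is monotone, its limit is zero.
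\end{proof}

\begin{lemma}[One firm's problem]\label{L:one}
Let $F\in\cF\cup\{0\}$ and $f\in\cF$ satisfy $f=g(1-F')$ on $(0,\oP)$, and let $R\in[0,\infty)$. Suppose that a finite markup $t$ leads to the price $P(t)$ that solves $P-F(P)=R+t$. Then a finite $t$ is optimal and satisfies (E3) if and only if $P(t)>0$ and $t=f(P(t))$.
\end{lemma}

\begin{proof}
Let $\hat P$ solve $P-F(P)-f(P)=R$. The stated condition is equivalent to $P(t)=\hat P$, that is, to $t=f(\hat P)$. As a function of the induced price, profit is $(P-F(P)-R)D(P)$. On $(0,\oP)$ its derivative is
\[
 -D'(P)\,[R+F(P)+f(P)-P].
\]
If $R<\oP$, the derivative changes sign once, from positive to negative, at $\hat P<\oP$. Profit is positive there and zero from $\oP$ on, so $\hat P$ is the unique optimum. If $R\ge\oP$, all profits are zero. Then $t=0=f(\hat P)$ is the unique minimizer of $P(t)$.
\end{proof}

Fix $Z$ and $z$ as in part (b), allowing $Z=\varnothing$. For $j\in Z$, put $\cW_j=\varnothing$ and $h_j\equiv z_j$. For $m\notin Z$, put $\cW_m=\cV_m$, let $h_m$ be \eqref{E:fi} with $Z$ deleted from $\bV$, and set $h_m(\infty)=0$. Call a set $U$ \emph{closed} if $l\in U$ implies $\cW_l\subseteq U$. Each $\cW_m$ is closed, and so are intersections of closed sets.

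For every $S$ contained in some $\cW_m$, define a price $\Pi(x_S)$ by induction on $|S|$. If $x_S$ has an infinite entry, $\Pi(x_S)=\infty$. Otherwise it is the solution to
\begin{equation}\label{E:Pi}
 \Pi(x_S)=C+\sum_{l\in S}x_l+\sum_{m\notin S}h_m\big(\Pi(x_{S\cap\cW_m})\big).
\end{equation}
The unknown appears on the right for those $m$ with $S\subseteq\cW_m$, and all other terms are already defined. At least one such $m$ is outside $Z$. This is clear for $S\ne\varnothing$, and for $S=\varnothing$ it holds because firm 1 is never signaling. So \eqref{E:Pi} has the form $P-F(P)=R$ with $F\in\cF$, and its solution is unique. Define \emph{baseline strategies} by
\[
 \sigma_m(x_{\cO_m})=h_m(\Pi(x_{\cW_m})).
\]

\begin{lemma}[Baseline play]\label{L:play}
Under $\sigma$, for every $S$ and $x_S$, each firm $m\notin S$ charges $h_m(\Pi(x_{S\cap\cW_m}))$ in $\play{x_S}$. In particular, the final price is $\Pi(x_S)$ whenever this is defined.
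\end{lemma}

\begin{proof}
Let $y$ be the claimed profile. I show by induction on $|U|$ that $\Pi(y_U)=\Pi(x_{S\cap U})$ for every closed $U$ contained in some $\cW_m$. If $x_{S\cap U}$ has an infinite entry, both sides are infinite. Otherwise, substitute $\Pi(x_{S\cap U})$ for the unknown in the equation that defines $\Pi(y_U)$. Every $m\notin S\cap U$ then contributes $h_m(\Pi(x_{S\cap U\cap\cW_m}))$ to the right side:
\begin{itemize}
\item for $m\in U\setminus S$, by the definition of $y_m$ and because $\cW_m\subseteq U$;
\item for $m\notin U$ with $U\not\subseteq\cW_m$, by the induction hypothesis;
\item for $m$ with $U\subseteq\cW_m$, by the substitution.
\end{itemize}
By \eqref{E:Pi} for $S\cap U$, the right side equals $\Pi(x_{S\cap U})$. So this number solves the equation, which completes the induction. Taking $U=\cW_m$ gives $y_m=\sigma_m(y_{\cO_m})$ for all $m\notin S$, so $y=\play{x_S}$. The last claim follows from \eqref{E:Pi}.
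\end{proof}

\begin{proof}[Proof of (a) and (b)]
Part (a) is the case $Z=\varnothing$. Say that firm $m$ is \emph{alarmed} if $x_j\notin\{z_j,\infty\}$ for some $j\in Z\cap(\cO_m\setminus\cV_m)$. Let $s_m=\infty$ if $m$ is alarmed, and $s_m=\sigma_m$ otherwise. A firm $j\in Z$ that follows $s_j$ charges $z_j$ or $\infty$, so it alarms nobody. Hence no firm is alarmed at an explained observation, and in particular on the path. By Lemma~\ref{L:play} with $S=\varnothing$, the outcome is as claimed.

\emph{Explained observations.} Consider such an observation of firm $k$. Its prescribed markup $\sigma_k$ is finite. Suppose first that $k\in Z$. Any $t\ne z_k$ is either a refusal or alarms a follower that does not verify $k$. The final price is then infinite, so $z_k$ is optimal and satisfies (E3).

Now let $k\notin Z$ and $S=\cV_k\cup\{k\}$. Whether a firm outside $S$ is alarmed in $\play{x_{\cV_k},t}$ depends only on $x_{\cV_k}$, because the members of $Z\setminus\cV_k$ follow their strategies. If such a firm is alarmed, or if $x_{\cV_k}$ has an infinite entry, the final price is infinite for all $t$ and there is nothing to prove.

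Otherwise $\play{x_{\cV_k},t}$ is the same under $s$ and $\sigma$. Let $P(t)$ be its final price, for finite $t$. Each firm $m$ with $k\in\cW_m$ has $S\subseteq\cW_m$, so it charges $h_m(P(t))$ by Lemma~\ref{L:play}. By the same lemma, the markups of the other firms outside $S$ do not depend on $t$. At $t=\sigma_k$ the profile is $\play{x_{\cV_k}}$, so $P(t)=\Pi(x_{\cV_k})>0$ and $t=h_k(P(t))$. Lemmas \ref{L:f} and \ref{L:one} give optimality and (E3).

\emph{Unexplained observations.} Here $\cO_k\ne\cV_k$, so $k$ has an unobserved ancestor. Under any conjecture in which an ancestor has refused to supply, all markups are optimal.

\emph{Consistency.} Put $\kappa_i=0$ if $i$ follows $s_i$. If it deviates, put $\kappa_i=1$ when it refuses or observes a refusal, and $\kappa_i=n+1$ otherwise. Firm $k$'s observation fixes $\kappa_j$ for all $j\in\cV_k$. So the relevant profiles minimize $K=\sum_{j\notin\cV_k}\kappa_j$. The value $K=0$ is attained if and only if the observation is explained, and then only by $\play{x_{\cV_k}}$. This case was treated above.

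At an unexplained observation, consider the profile in which all unobserved ancestors refuse and all non-ancestors follow their strategies. Every $j\in\cO_k\setminus\cV_k$ observes a refusal in it, so $K\le n$. In any minimizer, non-ancestors follow their strategies, since making them do so leaves the ancestors' terms unchanged. As $1\le K\le n$, some ancestor has $\kappa_j=1$. Hence some ancestor refuses in every minimizer, and $s_k$ is optimal.

If $\oP<\infty$ and refusal is unavailable, replace refusal by the markup $\oP$ in the definitions of alarms, of $s$ and of $\kappa$. Wherever a refusal made the price infinite above, demand is now zero. So (E1), (E2) and consistency still hold. If $Z=\varnothing$, nobody is ever alarmed, and Lemma~\ref{L:one} gives (E3) too. This proves the remark after the theorem.
\end{proof}

\begin{proof}[Proof of (c)]
Fix any equilibrium. I claim the following for each anchored firm $k$. At any explained observation such that $y=\play{x_{\cV_k}}$ has a finite price, $P(y)>0$ and $y_k=f_k(P(y))$. The proof is by downward induction on $k$.

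All edges on paths from $k$ are verified. So the descendants of $k$ are exactly the firms $m$ with $k\in\cV_m$. They are anchored, and $\cV_k\cup\{k\}\subseteq\cV_m$ for each of them. For finite $t$, let $y(t)=\play{x_{\cV_k},t}$. By \eqref{E:replay}, $\play{y(t)_{\cV_m}}=y(t)$ for each descendant $m$. Its observation is therefore explained, and its markup is finite by (E3). Every firm other than $k$ and its descendants has the same markup as in $y$. So $y(t)$ has a finite price $P(t)$, and by induction each descendant $m$ charges $f_m(P(t))$. Lemmas \ref{L:f} and \ref{L:one} now prove the claim. On the path all observations are explained and all markups are finite, so the claim applies there.

Now suppose that $i$ is not anchored. If $i$ is signaling, part (b) with $Z=\{i\}$ and $z_i=0$ gives it a markup of $0<f_i(P)$. Otherwise, take a path from $i$ to a signaling firm, and let $j$ be the first signaling firm on it. The edges up to $j$ are verified, so $i\in\cV_j$. Part (b) with $Z=\{j\}$ and $z_j=0$ gives $i$ a markup of at most $f_i(P)-g_2(P)$. This is less than $f_i(P)$ when $g'<0$.
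\end{proof}

\begin{proof}[Proof of (d)]
If $\bA$ is transitive, all firms are anchored. By (c), any equilibrium price solves \eqref{E:main}, and it determines all markups. If $\bA$ is not transitive, there is a signaling firm $j$. Take $Z=\{j\}$, let $F=\sum_{m\ne j}h_m$, and let $\underline P$ solve $P-F(P)=C$. Since $F\le\sum_if_i-g$, we have $\underline P<P^*$. For any $P\in[\underline P,\oP)$, part (b) with $z_j=P-F(P)-C\ge0$ gives a consistent equilibrium with final price $P$.
\end{proof}

\subsection{Proof of Theorem \ref{T:passive}}

I first record a calculation. Let $0\le i\le n$, and suppose that all firms $j>i$ have $w_j>0$ and use rules
\begin{equation}\label{E:rule}
 x_j=r_j-\sum_{i<l<j}m_{lj}\frac{w_j}{w_l}x_l .
\end{equation}
Equivalently, $\sum_{l>i}(x_l/w_l)m_{lj}=r_j/w_j$. Suppose that each intercept $r_l$ changes by $w_l\eta_l$. The matrices are triangular and $\bT w=\one$, so
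\begin{equation}\label{E:shock}
 \Delta x_j=w_j\sum_{l>i}\eta_l\tau_{lj},\qquad \sum_{j>i}\Delta x_j=\sum_{l>i}\eta_l .
\end{equation}
In particular, a deviation by $j>i$ moves the final price at the rate $1/w_j$. The derivative of $j$'s profit in its own markup $t$ is therefore $-D'(P)[g(P)-t/w_j]$. The bracket has slope $-(1+\beta)/w_j<0$ in $t$, and $X_j$ is open. Hence $t$ is optimal if and only if
\begin{equation}\label{E:foc}
 t=w_j\,g(P),
\end{equation}
and it is then the only optimum.

Also, for $J=\cI_i$, the entries $(i,j)$, $j\in J$, of $\bM\bT=\bI$ give
\begin{equation}\label{E:row}
 \bM_{iJ}\bT_{JJ}=\beta\one',\qquad\text{and hence}\qquad w_i=\chi(\cI_i).
\end{equation}

\begin{proof}
\emph{Sufficiency.} The strategies \eqref{E:affine} have the form \eqref{E:rule} with $i=0$. Their outcome is $x^*$, which satisfies $x_j^*=w_jg(P(x^*))$. Any profile $y=\play{x_{\cO_j}}$ is obtained by changing only intercepts of firms $l\in\cO_j$, and for these firms $\tau_{lj}=-\beta$. By \eqref{E:shock},
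\[
 y_j-x_j^*=-\beta w_j\,[P(y)-P(x^*)].
\]
So $y_j=w_jg(P(y))$, which is \eqref{E:foc}.

\emph{Necessity and uniqueness.} Fix any passive equilibrium of a non-degenerate network. I prove the following by downward induction on $i$. Every firm $j>i$ has $w_j>0$ and a strategy of the form \eqref{E:rule}, where $r_j$ is a function of those of $x_1,\dots,x_i$ that $j$ observes. For $i=n$ this is vacuous. Assume it for some $i\ge1$.

Fix $t\ne t'$ in $X_i$. For a vector $u$ of markups of firms $1,\dots,i-1$, let $S(u)$ be the set of those firms that deviate in $u$. Put
\[
 \eta_l(u)=\frac{r_l(u,t')-r_l(u,t)}{w_l}\quad(l>i),\qquad J(u)=\{j\in\cI_i:S(u)\subseteq\cO_j\}.
\]
The vector $\eta(u)$ vanishes outside $\cI_i$. By \eqref{E:shock}, the final prices of $\play{u,t'}$ and $\play{u,t}$ differ by $\Delta(u)=t'-t+\sum_l\eta_l(u)$. A firm $j\in J(u)$ observes all deviators in both profiles. By \eqref{E:replay} its passive conjecture is correct, so \eqref{E:foc} holds in both. Subtracting gives
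\begin{equation}\label{E:system}
 \sum_{l>i}\eta_l(u)\tau_{lj}=-\beta\Delta(u)\qquad\text{for all }j\in J(u).
\end{equation}

First take the on-path vector $u^*$, for which $J(u^*)=\cI_i$. Comparing \eqref{E:system} with \eqref{E:row} gives $\eta_l(u^*)=-m_{il}\Delta(u^*)$. The definition of $\Delta$ then gives $w_i\Delta(u^*)=t'-t$. Thus $w_i\ne0$, and on the path the final price is affine in firm $i$'s markup, with slope $1/w_i$. In setting (L), firm $i$'s profit is then a quadratic with leading coefficient $-1/w_i$. It has a maximum, so $w_i>0$. In setting (I), the first-order condition $x_i=w_ig(P)$ gives $w_i>0$.

Next I show that $\eta(u)=\eta(u^*)$ for every $u$, by induction on $\sum_{l\in S(u)}2^{-l}$. This quantity takes finitely many values and is zero only at $u^*$. Let $u\ne u^*$ and $j\in\cI_i\setminus J(u)$. Form $u'$ by keeping the entries of $u$ that $j$ observes and letting the other firms follow their strategies. If $l$ is the first deviator in $u$ that $j$ does not observe, then $u'$ agrees with $u$ before $l$, and $l\notin S(u')$. So the induction hypothesis applies to $u'$. Since $j$ cannot distinguish $u$ from $u'$, we get $\eta_j(u)=\eta_j(u')=\eta_j(u^*)$.

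The row vector $\zeta=\eta(u)-\eta(u^*)$ is therefore supported on $J=J(u)$. Subtracting \eqref{E:system} at $u^*$ from \eqref{E:system} at $u$ gives
\[
 \zeta_J=-\beta(\zeta_J\one)\,\one'(\bT_{JJ})^{-1},\qquad\text{so}\qquad(\zeta_J\one)\,\chi(J)=0 .
\]
The set $J$ consists of the common followers of $S(u)\cup\{i\}$, which has at least two members. Hence $\chi(J)\ne0$, so $\zeta_J\one=0$ and $\zeta=0$.

We have shown that $r_l(u,t')-r_l(u,t)=-m_{il}(w_l/w_i)(t'-t)$ for all $u$, $t$ and $t'$. This is the induction claim for $i-1$. At $i=0$, all $w_j$ are positive and the strategies have the slopes in \eqref{E:affine}. On the path, \eqref{E:foc} gives $P-C=\overline w\,g(P)$, so $(1+\beta\overline w)g(P)=\gamma-\beta C>0$. We have $1+\beta\overline w>0$, because $\beta=1$ in (L) and $g>0$ in (I). So the markups are $x^*$ and the strategies are \eqref{E:affine}. Being strategies, they take values in $X_j$.
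\end{proof}

\subsection{Proof of Corollary \ref{C:five}}

\begin{proof}
For any $J$, the row vector $v=\one'(\bT_{JJ})^{-1}$ satisfies
\begin{equation}\label{E:v}
 v_j=1-\sum_{l\in J,\ l<j}v_l\tau_{lj}.
\end{equation}
Let $n\le4$. Every set of followers lies in $\{2,3,4\}$. By \eqref{E:rec}, we have $\tau_{23}\le0$, $\tau_{34}\le0$ and $\tau_{24}\le1$. So for $J\subseteq\{2,3,4\}$, the entries of $v$ that are present satisfy $v_2=1$, $v_3\ge1$ and $v_4\ge0$. Hence $\chi(J)\ge1$. The network is non-degenerate, all $w_i\ge1$ by \eqref{E:row}, and Theorem~\ref{T:passive} applies.

In the five-firm network no two firms have more than one common follower, so it is non-degenerate. Equation \eqref{E:rec} gives $m_{23}=1$, $m_{24}=2$, $\tau_{25}=3$, $m_{12}=1$ and $m_{15}=-2$. Thus $w_1=1+1-2=0$, and there is no passive equilibrium.
\end{proof}

\subsection{Proof of Proposition \ref{P:strict}}

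\begin{proof}
In this proof, let $\bM$ be any upper triangular matrix with unit diagonal whose other entries vanish outside the edges. Put $\bT=\bM^{-1}$ and $w=\bM\one$. Suppose that
\begin{enumerate}[(i)]
\item $\tau_{ij}=-1$ on all verified edges;
\item all $w_i>0$, and $\sum_{l\in\cA_k}m_{il}>0$ for all $k$ and $i\in\cA_k$.
\end{enumerate}
Use the strategies \eqref{E:affine}. Equations \eqref{E:shock} and \eqref{E:foc} remain valid, since they did not use \eqref{E:completion}. At an explained observation of $k$, only firms in $\cV_k$ are conjectured to deviate. So (i) gives \eqref{E:foc}, as in the sufficiency proof above.

At an unexplained observation, $k$ has an unobserved ancestor $i$. Fix conjectures about the other unobserved ancestors arbitrarily. When $k$ follows its strategy, \eqref{E:shock} shows that the final price it expects is affine in the conjectured $x_i$, with slope $\sum_{l\in\cA_k}m_{il}/w_i\ne0$. Choose $x_i$ so that \eqref{E:foc} holds. In both cases the best response is unique.

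The matrix $\bM=(\bI-\bV)^{-1}$ is non-negative. Off the diagonal it is supported on the verified edges, because $\bV$ is transitive. It satisfies (i) and (ii), and it gives the prices of Theorem~\ref{T:main}(a), since $g_k=g$ for linear demand.

Now let $j\to k$ be an unverified edge. Prescribe $m_{jk}=\lambda$, prescribe (i), and set $m_{il}=0$ for all remaining pairs $i<l$. By \eqref{E:rec}, this determines $\bM$ continuously in $\lambda$. So (ii) holds for $\lambda$ near zero. The rows of $\bT$ after row $j$ do not depend on $\lambda$, so they equal those of $\bI-\bV$. With $J=\{l:j\in\cV_l\}$, row $j$ of $\bM\bT=\bI$ gives
\[
 \bM_{jJ}=(\one'+\lambda\bV_{kJ})(\bI-\bV_{JJ})^{-1}.
\]
Thus $w_j=1+\lambda+\bM_{jJ}\one$ is strictly increasing in $\lambda$. Since $x_j^*/x_n^*=w_j$, the outcomes are distinct.
\end{proof}

\subsection{Proof of Corollary \ref{C:ces}}

\begin{proof}
Let $b=1/\varepsilon<1/n$. I claim that $-m_{ij}$ and $\tau_{ij}$ lie in $[0,b]$ for all $i<j$. By induction on $j-i$, the right side of \eqref{E:rec} lies in $[0,nb^2]\subseteq[0,b]$. Either $\tau_{ij}=b$ or $m_{ij}=0$, and the claim follows in both cases.

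By \eqref{E:v} and induction, all entries of $v$ lie in $(0,1]$. So $\chi(J)\ge1-nb>0$ for every $J$. Moreover, $0<w_i\le1$, and hence $1-b\overline w>0$. The strategies \eqref{E:affine} are non-decreasing in all observed markups. At zero markups they equal $x_j^*(1+\sum_{i\in\cO_j}m_{ij})>0$, so they take values in $(0,\infty)$. Theorem~\ref{T:passive} gives the first claim. The network without edges is non-degenerate and has $1+\beta\overline w=1-n/\varepsilon$, which gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{T:flat}}

The proof removes firms one at a time from the front. The remaining firms may disagree about the prices of the removed ones. I record this disagreement in a set of states, as one does with type spaces.

Rescale prices so that $G=1$, and let $\delta$ bound the first $n$ derivatives of $g$. An \emph{environment} for firms $i,\dots,n$ consists of a set $\Omega$ of states, costs $R:\Omega\to[C,\infty)$, and maps $\mu_j:\Omega\to\Omega$ for $j\ge i$. In state $\omega$, firm $j$ believes that the state is $\mu_j\omega$. A \emph{solution} assigns to each $\omega$ a strategy profile $s^\omega$ on the subnetwork $\{i,\dots,n\}$ with the following property. At every observation, $s_j^\omega$ is a passive best response to $s^{\mu_j\omega}$ when total cost is $R(\mu_j\omega)$. Passive equilibria are the solutions for $i=1$ and a single state with cost $C$.

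Suppose that a map $\phi$ from one environment to another preserves costs and commutes with every $\mu_j$. If $s$ solves the second environment, then $\omega\mapsto s^{\phi(\omega)}$ solves the first. In particular, solutions restrict to \emph{invariant} sets, which are the sets that every $\mu_j$ maps into themselves. An environment is \emph{$N$-bounded} if each state lies in an invariant set with at most $N$ elements.

The theorem is the case $i=N=1$ of the next lemma. Constants in $O(\delta)$, and the meaning of ``small,'' depend only on $n$, $i$ and $N$. Derivatives at boundary points are one-sided.

\begin{lemma}\label{L:env}
Let $1\le i\le n+1$ and $N\ge1$. For small $\delta$, the following holds for firms $i,\dots,n$.
\begin{enumerate}[(1)]
\item Every $N$-bounded environment has exactly one solution, and all best responses in it are unique.
\item Fix $\Omega$ with $|\Omega|\le N$ and the maps $\mu_j$. The sum $\Phi_\omega$ of the on-path markups under $s^\omega$ is $i$ times continuously differentiable in $R\in[C,\infty)^\Omega$. Its partial derivatives of orders $1,\dots,i$ are $O(\delta)$.
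\end{enumerate}
\end{lemma}

\begin{proof}
For $i=n+1$ there are no firms and $\Phi_\omega=0$. Assume the lemma for $i+1$ and $N(N+1)$.

\emph{Step 1: the later firms.} Fix firm $i$'s markups $a:\Omega\to[0,\infty)$. Define an environment $E(a)$ for the later firms. Its states are $(\omega,t)\in\Omega\times[0,\infty)$, its costs are $R(\omega)+t$, and
\[
 \mu_j(\omega,t)=\begin{cases}(\mu_j\omega,\,t)&\text{if }i\in\cO_j,\\ (\mu_j\omega,\,a(\mu_j\omega))&\text{otherwise.}\end{cases}
\]
If $\Omega_0$ is invariant, so is $\Omega_0\times(a(\Omega_0)\cup\{t\})$. Thus $E(a)$ is $N(N+1)$-bounded and has a unique solution.

Inserting $x_i=t$ into $s_j^\omega$ turns the optimality conditions of the firms $j>i$ into those of $E(a)$. Conversely, in the solution of $E(a)$, the strategy of a firm that does not observe $i$ is independent of $t$. This is because its believed state is independent of $t$ and its best responses are unique. So for each $a$, exactly one family of strategies satisfies the conditions of the later firms. Let $\Psi_\omega(R,a,t)$ be the sum of their on-path markups in state $(\omega,t)$.

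\emph{Step 2: smoothness.} Let $|\Omega|\le N$ and fix $t$. Consider the finite environment with states $(\omega,\nu)\in\Omega\times(\Omega\cup\{*\})$ and costs $R(\omega)+a(\nu)$, where $a(*)=t$. Let $\mu_j(\omega,\nu)$ be $(\mu_j\omega,\nu)$ if $i\in\cO_j$, and $(\mu_j\omega,\mu_j\omega)$ otherwise. The map $(\omega,\nu)\mapsto(\omega,a(\nu))$ into $E(a)$ preserves costs and commutes with the belief maps. By uniqueness, $\Psi_\omega(R,a,t)$ is the total markup in state $(\omega,*)$.

The belief maps of the finite environment do not depend on $(R,a,t)$, and its costs are linear in $(R,a,t)$. By (2), $\Psi_\omega$ is $i+1$ times continuously differentiable, and its derivatives of orders $1,\dots,i+1$ are $O(\delta)$.

\emph{Step 3: firm $i$.} Still let $|\Omega|\le N$. If firm $i$ believes that the state is $\nu$, its profit is $tD(R(\nu)+t+\Psi_\nu)$. For small $\delta$, the derivative in $t$ has the sign of $\Gamma_\nu-t$, where
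\[
 \Gamma_\nu(R,a,t)=\frac{g(R(\nu)+t+\Psi_\nu)}{1+\partial_t\Psi_\nu}\in(0,2].
\]
Each term in a derivative of $\Gamma_\nu$ of order $1,\dots,i$ contains a derivative of $g$ or of $\partial_t\Psi_\nu$, and its other factors are bounded. So these derivatives are $O(\delta)$. Hence $\Gamma_\nu-t$ is strictly decreasing in $t$, and its zero is the unique best response. Firm $i$ is therefore optimizing in all states if and only if
\[
 a(\omega)=\Gamma_{\mu_i\omega}(R,a,a(\omega))\qquad\text{for all }\omega\in\Omega .
\]
For small $\delta$, the right side is a contraction of $[0,\infty)^\Omega$ with modulus at most $\frac12$ in the maximum norm. So it has a unique fixed point $a(R)$. By the implicit function theorem, $a(R)$ is $i$ times continuously differentiable. Differentiating the equation repeatedly shows that its derivatives of orders $1,\dots,i$ are $O(\delta)$. The same then holds for $\Phi_\omega=a(\omega)+\Psi_\omega(R,a,a(\omega))$. This proves (2), and it proves (1) when $|\Omega|\le N$.

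\emph{Step 4: bounded environments.} In an $N$-bounded environment, Step 3 determines $a$ on each invariant set $\Omega_0$ with at most $N$ states. The intersection of two such sets is invariant, so by uniqueness the values agree on overlaps. The set $\Omega_0\times[0,\infty)$ is invariant in $E(a)$. Hence firm $i$'s problem at a state in $\Omega_0$ depends only on the restriction of $a$ to $\Omega_0$. So the resulting $a$, together with the solution of $E(a)$, is the unique solution.
\end{proof}

\end{document}
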